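\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\O{\mathcal O}
\def\f{\mathbf f}
\def\e{\varepsilon}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}

\title[Horn inequalities for semigroups]{Semigroups, Horn inequalities and deformations of singular points of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the semigroups of cusps which merge in a deformation of a curve satisfy all of Horn's inequalities for eigenvalues of sums of Hermitian matrices. The semicontinuity theorem of Borodzik and Livingston is the part of this system given by Weyl's inequalities. The deformation need not be $\delta$--constant: its genus contributes an error term, which is sharp. A version of the theorem holds for all reduced curve singularities. We also prove a converse. In particular, we determine when an arbitrary plane cusp has a $\delta$--constant deformation with a prescribed collection of cusps $(a_j;b_j)$ such that $b_j<2a_j$.
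\end{abstract}
\maketitle

\section{Semigroups, deformations and Horn tuples}\label{sec:first}

\subsection{Introduction}
Let $S=\{0=v(0)<v(1)<\dots\}$ be the semigroup of a cusp, that is, of a singular point with one branch on a complex curve. We write $\lambda(i)=v(i)-i$ for the number of gaps of $S$ below $v(i)$. For a finite set $I\subset\Z_{\ge0}$ we put $\lambda(I)=\sum_{i\in I}\lambda(i)$.

Suppose that a cusp $z_0$ is deformed so that cusps $z_1,\dots,z_n$ appear on the general fiber, and mark the data of $z_j$ with the index $j$. For $\delta$--constant deformations of plane curves, Borodzik and Livingston \cite{BL} proved that
\begin{equation}\label{eq:BL}
\#S_0\cap[0,m_1+\dots+m_n)\le\sum_{j=1}^n\#S_j\cap[0,m_j)\qquad(m_1,\dots,m_n\ge0).
\end{equation}
An equivalent statement is
\begin{equation}\label{eq:weyl}
\lambda_1(i_1)+\dots+\lambda_n(i_n)\le\lambda_0(i_1+\dots+i_n)\qquad(i_1,\dots,i_n\ge0).
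\end{equation}
These are Weyl's inequalities for the eigenvalues, in increasing order, of Hermitian matrices with $A_1+\dots+A_n\le A_0$. The complete system of inequalities for such matrices is indexed by \emph{Horn tuples} $(I_0;I_1,\dots,I_n)$. These are tuples of $r$--element sets for which a Littlewood--Richardson coefficient is nonzero (Definition~\ref{def:horn}), and $r$ is called the \emph{rank}. Weyl's inequalities are those of rank one. We show that semigroups obey the whole system.

Our method counts zeros of Wronskians. To any singular point $z$ of a reduced curve in $\C^M$ and any finite set $I$ we attach an integer $W_z(I)$, defined by a minimax over a Schubert variety. The technical core of the paper is the following result.

\begin{theorem*}[see Theorem~\ref{thm:tech}]
Consider a deformation of a singular point $z_0$ with $\rho$ branches. Let $z_1,\dots,z_n$ be singular points of a general fiber, and let $\chi$ be the Euler characteristic of its normalization. For a Horn tuple of rank $r$,
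\[\sum_{j=1}^nW_{z_j}(I_j)\le W_{z_0}(I_0)+\binom r2(\rho-\chi).\]
\end{theorem*}

For a cusp, the numbers $W_z(I)$ can be read off from the semigroup. This leads to our main result.

\begin{theorem*}[Horn inequalities for semigroups, see Theorem~\ref{thm:main}]
Consider a deformation of a cusp $z_0$ whose general fiber has genus $g$ and has cusps $z_1,\dots,z_n$ among its singular points. For every Horn tuple of rank $r$,
\[\lambda_1(I_1)+\dots+\lambda_n(I_n)\le\lambda_0(I_0)+g\,r(r-1).\]
\end{theorem*}

The term $g\,r(r-1)$ is optimal for all $g$ and $r$. It vanishes for $r=1$, so \eqref{eq:BL} holds for every deformation, as was expected in \cite{BL}. It also vanishes for $\delta$--constant deformations. In that case the theorem says that the sequences $\lambda_j$ \emph{are} the eigenvalues of Hermitian matrices with $A_1+\dots+A_n\le A_0$. Theorem~\ref{thm:delta} strengthens this to a Littlewood--Richardson rule for the Young diagrams of the semigroups.

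For two large classes of cusps, the inequalities are the only obstruction.

\begin{theorem*}[Converse, see Theorem~\ref{thm:converse}]
Let $z_0$ be any cusp, and let $S_1,\dots,S_n$ be semigroups that satisfy the above inequalities with $g=0$.
\begin{itemize}
\item[(a)] If $z_0$ is planar and each $S_j$ is generated by coprime integers $a_j<b_j<2a_j$, then $z_0$ has a $\delta$--constant deformation with cusps $(a_1;b_1),\dots,(a_n;b_n)$.
\item[(b)] If each $S_j$ contains all integers greater than or equal to $2v_j(1)$, then the parametrization of $z_0$ has a deformation, in some $\C^M$, with cusps whose semigroups are $S_1,\dots,S_n$.
\end{itemize}
\end{theorem*}

Inequality \eqref{eq:BL} for $n=1$ goes back to Gorsky and N\'emethi \cite{GN}. Bodn\'ar, Celoria and Golla \cite{BCG} gave a topological proof for $n=1$ and arbitrary genus. Versions for several branches are due to Borodzik and Gorsky \cite{BG} and to \'Agoston and N\'emethi \cite{AN}. All these results concern the order of vanishing of one function at a time, which is rank one in our terminology. The first inequality of rank two, for the sets $I_j=\{0,1\}$, is the classical bound on multiplicities; see \cite[Section 2]{Ke} and \cite[Section 3.2]{BL}. We show that no bound on the rank is enough. For each $R$ there are configurations of plane cusps that are excluded by the main theorem, but neither by the inequalities of rank at most $R$ nor by the spectrum.

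Several of our tools are borrowed. The use of Schubert calculus to study colliding ramification points is due to Eisenbud and Harris \cite{EH1,EH2}. The definition of $W_z(I)$ imitates Wielandt's minimax principle \cite{Wi}. Orders of Wronskians at singular points are studied in the theory of Weierstrass weights \cite{GL}, and related differential polynomials were applied to adjacency in \cite{Bo}. Unlike the proof in \cite{BL}, ours uses the complex structure. We do not obtain the inequalities of higher rank in the smooth category.

The rest of Section~\ref{sec:first} collects background. Section~\ref{sec:main} contains the proofs of the three theorems above. In Section~\ref{sec:examples} we compare the new obstruction with older ones, bound the number of cusps in a deformation, and discuss sharpness.

\subsection{Deformations and genus}\label{sec:deform}
A \emph{singular point} is a germ $(C,z)$ of a reduced complex curve in $\C^M$, $M\ge2$. We often denote it by $z$. The closed ball with center $z$ and radius $\e$ is $B(z,\e)$.

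\begin{definition}
A \emph{deformation} of $(C,z_0)$ is a reduced analytic surface $\mathcal C$ in a neighborhood of $(z_0,0)\in\C^M\times\C$ with two properties. Its fibers $C_s$ over $s\in\C$, taken with the reduced structure, are curves, and $C_0=C$. At every point of $C_0\setminus\{z_0\}$ the surface is smooth and the projection to $\C$ is a submersion.
\end{definition}

This includes all flat deformations and the images of all deformations of the parametrization. For $M=2$ it is the usual notion of a family $F_s(x,y)=0$.

Let $z_0$ have $\rho$ branches. Fix $\e_0$ such that $C_0\cap B(z_0,\e_0)$ is smooth away from $z_0$ and transverse to the spheres around $z_0$ of radius at most $\e_0$. A \emph{general fiber} is $C_s\cap B(z_0,\e_0)$ with $s\ne0$ sufficiently small.

Let $0<\e<\e_0$. If $s$ is small relative to $\e$, then the part of $C_s$ between the spheres of radii $\e$ and $\e_0$ consists of $\rho$ smooth annuli. They converge smoothly to those of $C_0$ as $s\to0$. We denote by $X_s(\e)$ the normalization of $C_s\cap B(z_0,\e)$. It is a compact Riemann surface with $\rho$ boundary circles and no closed components. Its Euler characteristic $\chi$ and its genus $g$ (the sum over the components) agree with those of $X_s(\e_0)$. We call $g$ the \emph{genus} of the fiber.

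If $z_0$ is a cusp, then $\chi=1-2g$. If it is a plane cusp, then $g=\delta(z_0)-\sum_z\delta(z)$, where $z$ runs over the singular points of the fiber; see \cite[Section 1.5]{BL}. Thus in the plane `genus $0$' means `$\delta$--constant'.

\subsection{Semigroups and partitions}
The semigroup $S$ of a cusp consists of the orders of vanishing of holomorphic functions on its normalization that are pulled back from $\C^M$. It has $\delta$ gaps. The plane cusp with characteristic sequence $(a;b)$ has the semigroup $\langle a,b\rangle$ generated by $a$ and $b$.

The sequence $\lambda$ is nondecreasing, starts at $0$, and is eventually equal to $\delta$. Hence
\[\pi(i)=\delta-\lambda(i),\qquad i\ge0,\]
defines a partition $\pi$. We identify partitions with their Young diagrams.

\begin{lemma}\label{lem:semi}
\textup{(a)} The systems \eqref{eq:BL} and \eqref{eq:weyl} are equivalent.

\textup{(b)} Every semigroup satisfies $\lambda(i)\ge\min(i,\delta)$.
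\end{lemma}
\begin{proof}
We have $\#S\cap[0,m)\le i$ if and only if $m\le v(i)$. So both systems say that $\sum v_j(i_j)\le v_0(\sum i_j)$, which proves (a). If $\lambda(i)<\delta$, let $x$ be the first gap above $v(i)$. Then $x-v(1),\dots,x-v(i)$ are gaps smaller than $x$, hence smaller than $v(i)$. This proves (b).
\end{proof}

\subsection{Schubert calculus and Horn tuples}\label{sec:schubert}
For $I=\{i_1<\dots<i_r\}\subset\Z_{\ge0}$, let $\kappa(I)$ be the partition $(i_r-r+1,\dots,i_2-1,i_1)$. Its size is $|\kappa(I)|=\sum_ai_a-\binom r2$.

We write $\sigma_\kappa$ for the Schur function of a partition $\kappa$. A product of Schur functions is a nonnegative combination of Schur functions, and those with positive coefficient are said to \emph{occur} in it. For instance, $\sigma_{\kappa+\kappa'}$ occurs in $\sigma_\kappa\sigma_{\kappa'}$. By Pieri's rule, if $\kappa\subset\kappa'$, then $\sigma_{\kappa'}$ occurs in $\sigma_1^{|\kappa'|-|\kappa|}\sigma_\kappa$.

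\begin{definition}\label{def:horn}
A tuple $(I_0;I_1,\dots,I_n)$ of $r$--element subsets of $\Z_{\ge0}$ is a \emph{Horn tuple of rank $r$ and excess $k$} if $\sigma_{\kappa(I_0)}$ occurs in $\sigma_1^k\sigma_{\kappa(I_1)}\cdots\sigma_{\kappa(I_n)}$. When the excess is not mentioned, it is $0$.
\end{definition}

For such a tuple we have $\kappa(I_j)\subset\kappa(I_0)$ and
\begin{equation}\label{eq:size}
|\kappa(I_0)|=k+\sum_{j=1}^n|\kappa(I_j)|.
\end{equation}
The Horn tuples of rank one are $(\{i_1+\dots+i_n\};\{i_1\},\dots,\{i_n\})$. Taking $I_0=I_1$ and $I_2=\dots=I_n=\{0,\dots,r-1\}$ gives Lidskii's inequalities. If also $I_0=\{0,\dots,r-1\}$, we get Ky Fan's.

Let $e_0,\dots,e_{N-1}$ be the standard basis of $\C^N$, and let $G(r,N)$ be the Grassmannian of $r$--dimensional subspaces. For $I\subset[0,N)$ put
\[\Omega_I=\{U\in G(r,N)\colon \dim(U\cap\langle e_0,\dots,e_{i_a}\rangle)\ge a\text{ for }a=1,\dots,r\}.\]
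The cohomology ring of $G(r,N)$ is a quotient of the ring of symmetric functions. We use the following standard facts; see \cite[Chapter 9]{Fu1}.
\begin{itemize}
\item[(S1)] The class of a subvariety is a nonnegative combination of the $\sigma_\kappa$. The hyperplane class of the Pl\"ucker embedding is $\sigma_1$.
\item[(S2)] We have $\dim\Omega_I=|\kappa(I)|$. The product $\sigma_\kappa\cdot[\Omega_I]$ is nonzero if and only if $\kappa\subset\kappa(I)$, and it is the class of a point for $\kappa=\kappa(I)$.
\item[(S3)] Let $H^0\supset H^1\supset\dots$ be a complete flag, with $H^i$ of codimension $i$. Then $\{U\colon\dim(U\cap H^{i_a})\ge r-a+1\text{ for all }a\}$ has class $\sigma_{\kappa(I)}$.
\end{itemize}

The next theorem is Fulton's form of the solution of Horn's problem by Klyachko \cite{Kly} and Knutson and Tao \cite{KT}. It is not needed for the main theorem, only for its reformulations and its converse.

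\begin{theorem}[see \cite{Fu2}]\label{thm:fulton}
Let $\alpha_0,\dots,\alpha_n$ be partitions with at most $N$ parts, with the parts indexed by $0,\dots,N-1$ in nonincreasing order. The following are equivalent.
\begin{itemize}
\item[(i)] $\alpha_0(I_0)\le\sum_{j\ge1}\alpha_j(I_j)$ for all Horn tuples of subsets of $[0,N)$.
\item[(ii)] There are Hermitian $N\times N$ matrices $B_j$ with eigenvalues $\alpha_j$ such that $B_0\le B_1+\dots+B_n$.
\item[(iii)] There are partitions $\alpha'_j\subset\alpha_j$ such that $\sigma_{\alpha_0}$ occurs in $\sigma_{\alpha'_1}\cdots\sigma_{\alpha'_n}$.
\end{itemize}
\end{theorem}

Let $\lambda_0,\dots,\lambda_n$ be nondecreasing sequences of nonnegative integers, indexed from $0$. They satisfy the \emph{Horn condition in size $N$} if $\sum_{j\ge1}\lambda_j(I_j)\le\lambda_0(I_0)$ for all Horn tuples of subsets of $[0,N)$.

\begin{corollary}\label{cor:fulton}
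\textup{(a)} The Horn condition in size $N$ holds if and only if there are Hermitian matrices $A_j$ with eigenvalues $\lambda_j(0),\dots,\lambda_j(N-1)$ such that $A_1+\dots+A_n\le A_0$.

\textup{(b)} In that case the sets $J_j=\{\lambda_j(i)+i\colon0\le i<N\}$ form a Horn tuple of rank $N$ and some excess.

\textup{(c)} If $\lambda_j(0)=0$ for all $j$, the condition is equivalent to the Horn condition in size $N-1$ for the sequences $i\mapsto\lambda_j(i+1)$.
\end{corollary}
\begin{proof}
Choose large integers $L_j$ with $L_0=L_1+\dots+L_n$, and apply Theorem~\ref{thm:fulton} to $\alpha_j(i)=L_j-\lambda_j(i)$. Part (a) follows from (i)$\Leftrightarrow$(ii).

For (b), read (iii) as an inclusion of $GL_N$--modules, dualize it, and twist by $\det^{L_0}$. We find that $\sigma_{\kappa(J_0)}$ occurs in $\prod_{j\ge1}\sigma_{\kappa_j}$ for some $\kappa_j\supset\kappa(J_j)$. Now apply Pieri's rule.

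In (c) the matrices $A_j$ are positive semidefinite. Hence a nonzero vector in $\ker A_0$ is killed by all of them, and we restrict to its orthogonal complement. Conversely, we add a zero row and a zero column.
\end{proof}

\subsection{Wronskians}
Let $f_1,\dots,f_r$ be holomorphic functions on a Riemann surface with canonical bundle $K$. Their Wronskian
\[\Wr(f_1,\dots,f_r)=\det\bigl(d^{a-1}f_b/dt^{a-1}\bigr)\,(dt)^{\binom r2}\]
is a section of $K^{\binom r2}$, independent of the local coordinate $t$. If the functions are linearly dependent near a point, it vanishes identically there. Otherwise the nonzero elements of their span have exactly $r$ distinct orders $u_1<\dots<u_r$ at the point, the \emph{vanishing orders} of the span, and
\begin{equation}\label{eq:order}
\ord\Wr=u_1+\dots+u_r-\binom r2.
\end{equation}

Zeros are always counted with multiplicity. A section that vanishes identically on a component has infinitely many zeros.

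\begin{lemma}\label{lem:count}
Let $X$ be a compact Riemann surface with boundary and no closed components. Let $\eta$ be a holomorphic section of $K^m$ without zeros on $\partial X$, and let $T$ be a positively oriented tangent field of $\partial X$. The number of zeros of $\eta$ equals the winding number of $\eta(T,\dots,T)\colon\partial X\to\C^*$ minus $m\chi(X)$.
\end{lemma}
\begin{proof}
Extend $T$ to a vector field on $X$ with isolated zeros. Their indices add up to $\chi(X)$ by the Poincar\'e--Hopf theorem. The winding number is the sum of the local degrees of the function $\eta(T,\dots,T)$ at its zeros.
\end{proof}

\section{Wronskian numbers and Horn inequalities}\label{sec:main}

\subsection{Wronskian numbers of a singular point}
Let $z$ be a singular point and let $\f=(f_0,\dots,f_{N-1})$ be germs of holomorphic functions at $z$. We regard $\f$ as the linear map that sends $e_i$ to $f_i$.

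For $U\in G(r,N)$, let $\Wr(\f,U)$ be the Wronskian, on the normalization of the curve, of the images under $\f$ of a basis of $U$. It is defined up to a scalar and depends linearly on the Pl\"ucker vector of the basis. Let $w_z(\f,U)\in\Z_{\ge0}\cup\{\infty\}$ be the sum of its orders at the points over $z$. The set $\{U\colon w_z(\f,U)\ge m\}$ is a finite union of linear sections of $G(r,N)$, one for each effective divisor of degree $m$ supported over $z$.

\begin{definition}
For an $r$--element set $I\subset[0,N)$, the \emph{Wronskian number} of $z$ is
\[W_z(I)=\min_{\f}\ \sup_{U\in\Omega_I}w_z(\f,U).\]
\end{definition}

Only the $f_i$ with $i\le\max I$ matter, so $W_z(I)$ does not depend on $N$. It is also finite. Indeed, take $f_i=x^i$, where $x$ is nonconstant on every branch. The closed algebraic sets $\{w_z(\f,\cdot)\ge m\}$ decrease and have empty intersection, so one of them is empty.

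For $\ell\in\Z_{\ge0}^\rho$, let $\mathcal J(\ell)\subset\O_{C,z}$ be the ideal of functions with order at least $\ell_b$ on the $b$--th branch for every $b$. Its codimension $h_z(\ell)$ is the \emph{Hilbert function} of $z$. We put $|\ell|=\sum\ell_b$. For a cusp, $h_z(m)=\#S\cap[0,m)$.

\begin{proposition}\label{prop:compute}
\textup{(a)} If $z$ is a cusp, then $W_z(I)=\lambda(I)+|\kappa(I)|$.

\textup{(b)} For any $z$ we have $W_z(\{k\})=\max\{|\ell|\colon h_z(\ell)\le k\}$.

\textup{(c)} For any $z$ we have $W_z(\{k,\dots,k+r-1\})\ge rW_z(\{k\})$.
\end{proposition}
\begin{proof}
(a) The right side equals $\sum_av(i_a)-\binom r2$. Choose $f_i$ of order $v(i)$. If $U\in\Omega_I$, then $\f(U)$ has a subspace of dimension $a$ whose nonzero elements have order at most $v(i_a)$. So its $a$--th vanishing order is at most $v(i_a)$, and \eqref{eq:order} gives the upper bound.

Now let $\f$ be arbitrary. The subspaces $\{u\in\C^N\colon\ord\f(u)\ge v(i)\}$ are nested and have codimension at most $i$. Hence they contain the members $H^i$ of a complete flag. By (S2) and (S3), some $U\in\Omega_I$ satisfies $\dim(U\cap H^{i_a})\ge r-a+1$ for all $a$. Either $w_z(\f,U)=\infty$, or the $a$--th vanishing order of $\f(U)$ is at least $v(i_a)$ for each $a$. This gives the lower bound.

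(b) and (c). For $I=\{k,\dots,k+r-1\}$ we have $\Omega_I=G(r,k+r)$. If $h_z(\ell)\le k$, then any $\f$ maps some $U\in G(r,k+r)$ into $\mathcal J(\ell)$, and $w_z(\f,U)\ge r|\ell|$ by \eqref{eq:order}. Thus $W_z(I)\ge rm$, where $m$ is the maximum in (b). It remains to show that $W_z(\{k\})\le m$. The finitely many ideals $\mathcal J(\ell)$ with $|\ell|=m+1$ have codimension at least $k+1$. So $k+1$ general functions are linearly independent modulo each of them, as required.
\end{proof}

\subsection{Two intersection lemmas}
The first lemma produces a subspace that is highly ramified at several singular points at once. No genericity is assumed.

\begin{lemma}\label{lem:meet}
Let $(I_0;I_1,\dots,I_n)$ be a Horn tuple of rank $r$ and excess $k$, and let $N>\max I_0$. Suppose that, for each $j\ge1$, a closed algebraic set $Y_j\subset G(r,N)$ meets every $GL_N$--translate of $\Omega_{I_j}$. Then $\Omega_{I_0}\cap Y_1\cap\dots\cap Y_n$ contains an irreducible variety of dimension $k$.
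\end{lemma}
\begin{proof}
The translates of $\Omega_{I_j}$ that meet a given component of $Y_j$ correspond to a closed subset of the irreducible variety $GL_N$. So a single component meets all translates, and we may assume that $Y_j$ is irreducible.

By Kleiman's theorem \cite{Kle}, a general translate meets $Y_j$ properly. The intersection is nonempty, so $[Y_j]\cdot[\Omega_{I_j}]\ne0$. By (S1) and (S2), the class $[Y_j]$ contains some $\sigma_{\kappa_j}$ with $\kappa_j\subset\kappa(I_j)$ with a positive coefficient.

Put $c=\sum_{j\ge1}(|\kappa(I_j)|-|\kappa_j|)$. By Pieri's rule and the definition of a Horn tuple, $\sigma_{\kappa(I_0)}$ occurs in $\sigma_1^{k+c}\sigma_{\kappa_1}\cdots\sigma_{\kappa_n}$. All coefficients involved are nonnegative, so
\[\sigma_1^{k+c}\cdot[Y_1]\cdots[Y_n]\cdot[\Omega_{I_0}]>0.\]
Thus $\Omega_{I_0}\cap Y_1\cap\dots\cap Y_n$ meets the intersection of any $k+c$ hyperplanes. Its dimension is therefore at least $k$.
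\end{proof}

The second lemma shows that each handle of the fiber turns one free parameter into two zeros.

\begin{lemma}\label{lem:handle}
Let $X$ be a Riemann surface of genus at least $k$. Let $\Phi\colon E\to\O(X)$ be a linear map on a finite dimensional space, and let $Y\subset\mathbb P(E)$ be a closed irreducible subvariety of dimension $k$. Then $\Phi(y)$ has at least $2k$ zeros for some $[y]\in Y$.
\end{lemma}
\begin{proof}
Choose $k$ disjoint pairs of circles $\alpha_a,\beta_a\subset X$, each pair meeting transversally in one point. Let $\Delta\subset X\times X$ be the diagonal. The line bundle $\O(-\Delta)$ has degree $\pm1$ on $\alpha_a\times\beta_a$. Let $L_a$ be its pullback to the torus $T=\prod_a(\alpha_a\times\beta_a)$ from the $a$--th factor.

For $f\in\O(X)$, the difference $f(x)-f(x')$ is a section of $\O(-\Delta)$. This section and the function $f(x)$ both vanish at $(x,x')$ exactly when $f$ vanishes on the divisor $x+x'$. Taking $f=\Phi(y)$, we obtain a continuous section of
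\[\bigoplus_{a=1}^k\bigl(\O(1)\oplus(\O(1)\otimes L_a)\bigr)\]
over $Y\times T$. With $\xi=c_1(\O(1))$, the Euler class of this bundle is $\xi^k\prod_a(\xi+c_1(L_a))$. Its value on $[Y]\times[T]$ is $\pm\deg Y\ne0$. So the section has a zero. The pairs of circles are disjoint, so the corresponding $\Phi(y)$ vanishes on a divisor of degree $2k$.
\end{proof}

\subsection{Semicontinuity}
We can now prove the technical result, in a slightly stronger form than was stated in the introduction.

\begin{theorem}\label{thm:tech}
Consider a deformation of a singular point $z_0$ with $\rho$ branches, and fix an $r$--element set $I_0$. The following holds for all sufficiently small $s\ne0$. Let $g$ and $\chi$ be the genus and the Euler characteristic of the normalized fiber over $s$, and let $z_1,\dots,z_n$ be distinct singular points of that fiber. If $(I_0;I_1,\dots,I_n)$ is a Horn tuple of excess $k\le g$, then
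\[\sum_{j=1}^nW_{z_j}(I_j)+2k\le W_{z_0}(I_0)+\binom r2(\rho-\chi).\]
\end{theorem}
\begin{proof}
Suppose that the statement fails along a sequence $s_\nu\to0$. The data $g,\chi,n,k,z_j,I_j$ for $j\ge1$ may depend on $\nu$. Let $N=\max I_0+1$, and choose $\f$ such that
\[w_{z_0}(\f,U)\le W_{z_0}(I_0)\quad\text{for all }U\in\Omega_{I_0}.\]
Choose $\e_\nu\to0$ so slowly that, for large $\nu$, the number $s_\nu$ is small relative to $\e_\nu$ in the sense of Section~\ref{sec:deform}. Then $\f$ is defined on $B(z_0,\e_\nu)$ for large $\nu$, and $z_1,\dots,z_n$ lie in the interior of this ball.

Fix such a $\nu$, let $X$ be the interior of $X_{s_\nu}(\e_\nu)$, and put
\[Y_j=\{U\in G(r,N)\colon w_{z_j}(\f,U)\ge W_{z_j}(I_j)\}.\]
For $A\in GL_N$, the tuple $\f\circ A$ is a competitor in the definition of $W_{z_j}(I_j)$. Hence $Y_j$ meets $A\Omega_{I_j}$. Lemma~\ref{lem:meet} provides an irreducible $Y\subset\Omega_{I_0}\cap\bigcap_jY_j$ of dimension $k$.

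Since $Y$ is irreducible, there is a single effective divisor $D$ on $X$, of degree $\sum_{j\ge1}W_{z_j}(I_j)$, on which $\Wr(\f,U)$ vanishes for all $U\in Y$. Let $E\subset\bigwedge^r\C^N$ be the span of the Pl\"ucker vectors of the points of $Y$. The Wronskian maps $E$ linearly to the sections of $K^{\binom r2}(-D)$. This line bundle is holomorphically trivial, because $X$ has no compact components. By Lemma~\ref{lem:handle} there is $U_\nu\in\Omega_{I_0}$ such that
\begin{equation}\label{eq:many}
\Wr(\f,U_\nu)\text{ has at least }\sum_{j=1}^nW_{z_j}(I_j)+2k\text{ zeros on }X_{s_\nu}(\e_\nu).
\end{equation}

After passing to a subsequence, the $U_\nu$ converge to some $U_0\in\Omega_{I_0}$, and we choose convergent bases. As $w_{z_0}(\f,U_0)$ is finite, there is $\e>0$ such that all zeros of $\Wr(\f,U_0)$ on $X_0(\e)$ lie over $z_0$. Near the sphere of radius $\e$, the curves $C_{s_\nu}$ converge smoothly to $C_0$. So for large $\nu$ the section $\Wr(\f,U_\nu)$ has no zeros on $\partial X_{s_\nu}(\e)$. Its winding number there equals that of $\Wr(\f,U_0)$ on $\partial X_0(\e)$.

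The surface $X_0(\e)$ consists of $\rho$ disks. By Lemma~\ref{lem:count}, the number of zeros of $\Wr(\f,U_\nu)$ on $X_{s_\nu}(\e)$ is
\[w_{z_0}(\f,U_0)+\binom r2(\rho-\chi)\le W_{z_0}(I_0)+\binom r2(\rho-\chi).\]
For large $\nu$ we have $\e_\nu<\e$. Comparison with \eqref{eq:many} shows that the desired inequality holds for $s_\nu$, a contradiction.
\end{proof}

\begin{theorem}[Horn inequalities for semigroups]\label{thm:main}
Consider a deformation of a cusp $z_0$ whose general fiber has genus $g$ and has, among its singular points, cusps $z_1,\dots,z_n$ with semigroups $S_1,\dots,S_n$. For every Horn tuple $(I_0;I_1,\dots,I_n)$ of rank $r$ and excess $k\le g$,
\[\sum_{j=1}^n\lambda_j(I_j)+k\le\lambda_0(I_0)+g\,r(r-1).\]
\end{theorem}
\begin{proof}
In Theorem~\ref{thm:tech} we have $\rho-\chi=2g$. Substitute the formula of Proposition~\ref{prop:compute}(a), and cancel the sizes of the partitions by \eqref{eq:size}.
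\end{proof}

In rank one, Theorem~\ref{thm:tech} gives an analogue of \eqref{eq:BL} with no assumption on the singular points or on the deformation.

\begin{corollary}
Consider a deformation of a singular point $z_0$, and fix $m\ge0$. Let $z_1,\dots,z_n$ be distinct singular points of a general fiber. If $|\ell_1|+\dots+|\ell_n|=m$, then
\[\min_{|\ell|=m}h_{z_0}(\ell)\le\sum_{j=1}^nh_{z_j}(\ell_j).\]
\end{corollary}
\begin{proof}
Put $i_j=h_{z_j}(\ell_j)$ and $i_0=\sum_{j\ge1}i_j$. Since $i_0\le m$, only finitely many sets $\{i_0\}$ occur. Theorem~\ref{thm:tech} and Proposition~\ref{prop:compute}(b) give $W_{z_0}(\{i_0\})\ge m$. Hence $h_{z_0}(\ell)\le i_0$ for some $\ell$ with $|\ell|\ge m$. Decreasing $\ell$ does not increase $h_{z_0}(\ell)$.
\end{proof}

\subsection{Young diagrams and $\delta$--constant deformations}
For plane curves, the remaining singular points of the fiber give further inequalities.

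\begin{theorem}\label{thm:delta}
Consider a $\delta$--constant deformation of a plane cusp $z_0$ with cusps $z_1,\dots,z_n$ on the general fiber. Put $p=\delta_0-\delta_1-\dots-\delta_n$.
\begin{itemize}
\item[(a)] For every $N$ there are Hermitian matrices $A_j$ with eigenvalues $\lambda_j(0),\dots,\lambda_j(N-1)$ such that $A_1+\dots+A_n\le A_0$.
\item[(b)] Let $0\le k\le p$, and let $\alpha$ be the diagram obtained from $\pi_0$ by deleting the first $k$ rows and the first $p-k$ columns. Then $\sigma_\alpha$ occurs in $\sigma_{\pi'_1}\cdots\sigma_{\pi'_n}$ for some $\pi'_j\subset\pi_j$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:fulton}(a).

For (b), we first note that any plane singular point $z$ satisfies
\begin{equation}\label{eq:nodes}
W_z(\{l,\dots,l+r-1\})\ge2lr\qquad\text{for }0\le l\le\delta(z).
\end{equation}
Indeed, a general perturbation of the parametrization deforms $z$ into $\delta(z)$ nodes. A node has $h(1,1)=1$, hence $W(\{1\})\ge2$. Theorem~\ref{thm:tech} in rank one, applied to $l$ of the nodes, gives $W_z(\{l\})\ge2l$. Now \eqref{eq:nodes} follows from Proposition~\ref{prop:compute}(c).

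The $\delta$--invariants of the singular points $z\ne z_1,\dots,z_n$ of the fiber add up to $p$. Write $k=\sum_zl_z$ with $0\le l_z\le\delta(z)$. Let $(I_0;I_1,\dots,I_n)$ be a Horn tuple of rank $r$. Append the sets $\{l_z,\dots,l_z+r-1\}$, whose partitions are rectangles with $r$ rows of length $l_z$, and replace $I_0$ by $I_0+k$. The result is again a Horn tuple. Theorem~\ref{thm:tech}, Proposition~\ref{prop:compute}(a) and \eqref{eq:nodes} give
\[\sum_{j=1}^n\lambda_j(I_j)+kr\le\lambda_0(I_0+k).\]
In terms of the partitions $\pi_j$ this reads
\[\sum_{i\in I_0}\bigl(\pi_0(i+k)-(p-k)\bigr)\le\sum_{j=1}^n\pi_j(I_j).\]
Let $N$ be the number of rows of $\alpha$. For $I_0\subset[0,N)$ the left side is $\alpha(I_0)$. Apply Theorem~\ref{thm:fulton} to $\alpha$ and to the first $N$ rows of $\pi_1,\dots,\pi_n$.
\end{proof}

\begin{remark}
In rank one, the parameter $k$ in Theorems~\ref{thm:main} and~\ref{thm:delta} is analogous to the parameter in the Heegaard Floer inequalities for curves of positive genus \cite{BHL}.
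\end{remark}

\subsection{Constructing deformations}
Call a semigroup $S\subset\Z_{\ge0}$ with finite nonempty complement \emph{$M$--determined} if it has the following property. Whenever $g_1,\dots,g_M\in\C\{t\}$ have orders $v(1),\dots,v(M)$, the orders of the nonzero series $F(g_1,\dots,g_M)$ form exactly $S$. In that case $(g_1,\dots,g_M)$ is the normalization of a cusp with semigroup $S$.

\begin{example}\label{ex:det}
(a) If $a<b<2a$ are coprime, then $\langle a,b\rangle$ is $2$--determined. Indeed, $v(1)=a$ and $v(2)=b$, and any two series of these orders parametrize a cusp $(a;b)$.

(b) Let $e=v(1)$, and suppose that $S$ contains all integers from $2e$ on. Then $S$ is $M$--determined as soon as $v(M)\ge3e$. Indeed, $S$ is generated by its elements below $3e$. Conversely, every $F(g_1,\dots,g_M)$ is congruent modulo $t^{2e}$ to a linear combination of $1,g_1,\dots,g_M$, so its order lies in $S$.
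\end{example}

In view of these examples, the converse stated in the introduction is contained in the next theorem.

\begin{theorem}\label{thm:converse}
Let $z_0$ be a cusp in $\C^M$ and let $S_1,\dots,S_n$ be $M$--determined semigroups. The following are equivalent.
\begin{itemize}
\item[(1)] There is a deformation of $z_0$ in $\C^M$ whose general fiber has genus $0$ and has cusps with semigroups $S_1,\dots,S_n$ among its singular points.
\item[(2)] The sequences $\lambda_0,\dots,\lambda_n$ satisfy the Horn condition in every size.
\item[(3)] They satisfy it in size $M+1$.
\end{itemize}
The deformation in \textup{(1)} can be taken to be a deformation of the parametrization.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Assume (3).

After a holomorphic change of coordinates in $\C^M$, the normalization $\gamma$ of $z_0$ has components
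\[t^{d_i}+h_i(t),\qquad 0<d_1<\dots<d_M,\quad\ord h_i>d_i.\]
To arrange this, use row reduction, after replacing any coordinates that vanish on the curve by their sums with distinct high powers of another coordinate. Put $d_0=0$ and $h_0=0$. The $d_i$ lie in $S_0$, so $d_i\ge v_0(i)$.

Let $J_0=\{d_0,\dots,d_M\}$ and $J_j=\{v_j(0),\dots,v_j(M)\}$ for $1\le j\le n$. By Corollary~\ref{cor:fulton}(b) and Pieri's rule, $(J_0;J_1,\dots,J_n)$ is a Horn tuple of some excess $m$. Append $m$ copies $J_{n+1},\dots,J_{n+m}$ of the set $\{0,\dots,M-1,M+1\}$. We get a Horn tuple of excess $0$.

\smallskip
\emph{Step 1: a polynomial model.} Here we follow \cite{EH1}. Let $G$ be the Grassmannian of $(M+1)$--dimensional spaces of polynomials in $\tau$ of degree at most $d_M$. Define $\Omega_{J_0}\subset G$ using the basis $e_i=\tau^i$. Its open cell $\A\cong\C^{|\kappa(J_0)|}$ consists of the spaces whose nonzero elements have degrees $d_0,\dots,d_M$.

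Fix distinct points $\tau_1,\dots,\tau_{n+m}\in\C$. Let $\Sigma_j\subset G$ consist of the spaces whose vanishing orders at $\tau_j$ are termwise at least the elements of $J_j$. By (S3) it has class $\sigma_{\kappa(J_j)}$. Hence $\Omega_{J_0}\cap\bigcap_j\Sigma_j$ is nonempty.

Let $P$ be a point of this intersection. Its Wronskian is a nonzero polynomial of degree at most $|\kappa(J_0)|$, with equality only if $P\in\A$. Its order at $\tau_j$ is at least $|\kappa(J_j)|$, with equality only if the vanishing orders are exactly $J_j$. By \eqref{eq:size}, equality holds everywhere. In particular, the intersection is a projective variety contained in $\A$, so it is finite.

\smallskip
\emph{Step 2: adding the higher terms.} Each $Q\in\A$ has a unique basis $Q_0=1,Q_1,\dots,Q_M$ in which $Q_i$ is monic of degree $d_i$ and contains no $\tau^{d_l}$ with $l\ne i$. For small $\theta\in\C$ put
\[Q_i^\theta(\tau)=Q_i(\tau)+\theta^{-d_i}h_i(\theta\tau).\]
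This is holomorphic in $(Q,\theta,\tau)$ and equals $Q_i$ for $\theta=0$. The Taylor polynomials of degree $d_M$ of the $Q^\theta_i$ at $\tau_j$ span a point of $G$. So we have a holomorphic map from a neighborhood of $(P,0)$ in $\A\times\C$ to $G^{n+m}$.

Let $Z$ be the preimage of $\prod_j\Sigma_j$. The latter has codimension $\dim\A$ in a smooth variety, so $Z$ has dimension at least $1$ at $(P,0)$. By Step 1, the point $(P,0)$ is isolated in $Z\cap\{\theta=0\}$. Hence there is a holomorphic arc $u\mapsto(Q(u),\theta(u))$ in $Z$, starting at $(P,0)$, with $\theta(u)\ne0$ for $u\ne0$. Vanishing orders can only drop near $P$, so along the arc they remain exactly $J_j$ at $\tau_j$.

Along this arc define
\[\gamma_u(t)=\bigl(\theta^{d_i}Q_i^\theta(t/\theta)\bigr)_{i=1}^M=\bigl(\theta^{d_i}Q_i(t/\theta)+h_i(t)\bigr)_{i=1}^M.\]
This is a holomorphic family with $\gamma_0=\gamma$. Put $t_j(u)=\theta(u)\tau_j$ for $1\le j\le n$. For $u\ne0$, the span of $1$ and the components of $\gamma_u$ has vanishing orders $v_j(0),\dots,v_j(M)$ at $t_j$. Since $S_j$ is $M$--determined, the branch of $\gamma_u$ at $t_j$ has semigroup $S_j$.

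\smallskip
\emph{Step 3: separating the branches.} It remains to ensure that no other branch passes through $\gamma_u(t_j)$. Let $V$ be the space of $M$--tuples of polynomials of degree less than $n$. For $q\in V$ put
\[\gamma_{u,q}(t)=\gamma_u(t)+\int_0^t q(x)\prod_{j=1}^n(x-t_j(u))^{d_M}\,dx.\]
The added term does not affect the vanishing orders at the $t_j$.

Let $u\ne0$. Up to constants, the components of the added term run through all polynomials of degree at most $n(d_M+1)$ that are constant modulo each $(t-t_j)^{d_M+1}$. Such polynomials separate $t_j$ from every other point. For a point $t_l$ use Hermite interpolation, and for the remaining points use $\prod_l(t-t_l)^{d_M+1}$. Thus, for $t\ne t_j$, the affine map $q\mapsto\gamma_{u,q}(t)-\gamma_{u,q}(t_j)$ is onto $\C^M$. It follows that
\[\{(u,q,t)\colon u\ne0,\ t\ne t_j(u),\ \gamma_{u,q}(t)=\gamma_{u,q}(t_j(u))\}\]
has dimension at most $\dim V+2-M\le\dim V$.

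The closure of this set is analytic. Near the origin it is finite over the space $\C\times V$ of pairs $(u,q)$, because $\gamma^{-1}(z_0)=\{0\}$. Its image is therefore a proper analytic germ in $\C\times V$. For general $q\in V$ and small $u\ne0$, the point $(u,uq)$ avoids these germs for all $j$. The family $\gamma_{u,uq}$ is the required deformation. Its fibers have genus $0$, since their normalizations are subsets of the $t$--plane.
\end{proof}

In the plane the criterion is completely explicit.

\begin{corollary}\label{cor:plane}
Let $z_0$ be a plane cusp whose semigroup begins with $0<a_0<b_0$. For $j=1,\dots,n$, let $a_j<b_j<2a_j$ be coprime. There is a $\delta$--constant deformation of $z_0$ with cusps $(a_1;b_1),\dots,(a_n;b_n)$ on the general fiber if and only if
\begin{gather*}
\sum_{j=1}^n(a_j-1)\le a_0-1,\qquad\sum_{j=1}^n(a_j+b_j-3)\le a_0+b_0-3,\\
b_l+\sum_{j\ge1,\ j\ne l}(a_j-1)\le b_0\qquad\text{for }l=1,\dots,n.
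\end{gather*}
\end{corollary}
\begin{proof}
These inequalities are the Horn condition in size $2$ for the sequences $(a_j-1,b_j-2)$. Apply Corollary~\ref{cor:fulton}(c) and Theorem~\ref{thm:converse} with $M=2$.
\end{proof}

For arbitrary semigroups, the Horn condition is equivalent to the existence of a deformation after a shift.

\begin{corollary}
Let $S_0,\dots,S_n$ be semigroups of cusps. Choose integers $m_j$, each larger than all gaps of $S_j$, with $m_0-1=\sum_{j\ge1}(m_j-1)$. Put $S_j^+=\{0\}\cup(m_j+S_j)$. Then $\lambda_0,\dots,\lambda_n$ satisfy the Horn condition in every size if and only if the monomial curve with semigroup $S_0^+$ has a deformation of genus $0$, in some $\C^M$, with cusps whose semigroups are $S_1^+,\dots,S_n^+$.
\end{corollary}
\begin{proof}
The sets $S_j^+$ are semigroups as in Example~\ref{ex:det}(b). Their sequences satisfy $\lambda_j^+(0)=0$ and $\lambda_j^+(i+1)=\lambda_j(i)+m_j-1$. The added constants cancel in every Horn inequality. So by Corollary~\ref{cor:fulton}(c), the Horn conditions for the $S_j$ and for the $S_j^+$ are equivalent. Now use Theorem~\ref{thm:converse}.
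\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Comparison with other criteria}
Does the cusp $(6;7)$ have a $\delta$--constant deformation with cusps $(4;7)$ and $(2;3)$? The $\delta$--invariants are $15$, $9$ and $1$, and
\begin{align*}
\lambda_0&=(0,5,5,9,9,9,12,\dots),\\
\lambda_1&=(0,3,5,5,7,7,8,8,8,9,9,\dots),\\
\lambda_2&=(0,1,1,\dots).
\end{align*}

\smallskip
\textbf{A. The Horn inequalities.}
For the Horn tuple $(\{0,2\};\{0,2\},\{0,1\})$, Theorem~\ref{thm:main} gives $5+1\le5+2g$. So the answer is no. In terms of Theorem~\ref{thm:delta}(b), deleting five columns from $\pi_0$ leaves $(10,5,5,1,1,1)$. This diagram has two boxes outside $\pi_1=(9,6,4,4,2,2,1,1,1)$, while $\pi_2$ has only one box.

\smallskip
\textbf{B. Criteria valid for all deformations.}
The curve
\[y^7=x^4\bigl((x-s)^2+sy^3\bigr)\]
has a cusp $(4;7)$ at $(0,0)$ and a cusp $(2;3)$ at $(s,0)$. So a deformation of positive genus exists. No criterion that holds for all deformations, such as \eqref{eq:BL}, can answer the question.

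\smallskip
\textbf{C. The multiplicities.}
Ky Fan's inequalities hold with $g=0$, because the sequence $\lambda_0-\lambda_1-\lambda_2$ begins with $0,1,-1$ and is positive afterwards. In particular, the bound on multiplicities gives no obstruction.

\smallskip
\textbf{D. The spectrum.}
The spectrum does not exclude the two cusps even together with five nodes. The spectral numbers below $1$, multiplied by $84$, are
\[26,38,40,50,52,54,62,64,66,68,74,76,78,80,82\]
for $(6;7)$, and
\[33,45,54,57,66,69,70,75,78,81\]
for the two smaller cusps together. Let $D(x)$ be the number of entries not exceeding $84x$ in the first list, minus that number in the second. Then $0\le D\le5$, which settles the intervals $(x,x+1)$ that do not contain $1$. Moreover, $D=0$ below $26/84$, $D\le2$ up to $1/2$, and $D\le3$ up to $58/84$. So for $0<x<1$ the surplus of $(6;7)$ in $(x,x+1)$ is $10-D(x)-D(1-x)\ge5$.

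\subsection{Fibers with many cusps}
The Milnor number bounds the number of cusps with a given $\delta$--invariant in a deformation of $(a;b)$ by about $ab/2\delta$. When the genus is small, the inequalities of high rank reduce this to the order of its square root.

\begin{proposition}\label{prop:count}
Suppose that the general fiber of a deformation of the cusp $(a;b)$ has genus $g$ and has $n$ cusps, each with $\delta$--invariant at least $\delta\ge1$. Then
\[n\le2g+2\sqrt{ab/\delta}.\]
\end{proposition}
\begin{proof}
Let $i\ge1$ and $L=\sqrt{2abi}$. We claim that $\lambda_0(i)\le L$. If $L\ge ab$, this follows from $\lambda_0(i)\le\delta_0<ab$. Otherwise $ax+by$ takes distinct values at the lattice points of the triangle $x,y\ge0$, $ax+by\le L$. Their number exceeds the area of the triangle, which is $i$. So $v_0(i)\le L$, and the claim follows.

Apply Theorem~\ref{thm:main} with all sets equal to $\{0,\dots,\delta\}$. By Lemma~\ref{lem:semi}(b) and the concavity of the square root,
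\[n\,\frac{\delta(\delta+1)}2\le\sum_{i=0}^\delta\sqrt{2abi}+g\delta(\delta+1)\le(\delta+1)\sqrt{ab\delta}+g\delta(\delta+1).\qedhere\]
\end{proof}

\begin{example}
Fix $R\ge2$. Put $\delta=9R^4$ and $d=R^2n$, where $n$ is large. By Proposition~\ref{prop:count}, the cusp $(d;d+1)$ has no $\delta$--constant deformation with $n$ cusps $(2;2\delta+1)$.

Nevertheless, all Horn inequalities of rank $r\le R$ hold with $g=0$. Here $\lambda_j(i)=\min(i,\delta)$ for $j\ge1$. Let $m=9R^3+1$ and $K=\binom{m+1}2$, so that $\lambda_0(K)=md-K$. If $\max I_0\ge K$, then for large $n$
\[\sum_{j\ge1}\lambda_j(I_j)\le nR\delta=9R^3d\le\lambda_0(K)\le\lambda_0(I_0).\]
If $0<\max I_0<K$, then by \eqref{eq:size}
\[\sum_{j\ge1}\lambda_j(I_j)\le|\kappa(I_0)|+n\binom r2\le RK+\frac d2\le d-1=\lambda_0(1)\le\lambda_0(I_0).\]
For $I_0=\{0\}$ both sides vanish.

The spectrum gives no obstruction either, even if we add $\delta_0-n\delta$ nodes. The $n$ cusps have $O(d)$ spectral numbers, all in $(\frac12,\frac32)$ and at distance at least $x_0=1/(4\delta+2)$ from $1$. Consider an interval $(x,x+1)$ that meets $(\frac12,\frac32)$. There are three cases.
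\begin{itemize}
\item If it does not contain $1$, then nodes do not contribute, while $(d;d+1)$ contributes at least $(\frac18-o(1))d^2$.
\item If $x_0\le x\le1-x_0$, then $(d;d+1)$ contributes $(\frac12+x(1-x)+o(1))d^2$, and the fiber at most $\frac12d^2+O(d)$.
\item If $0<x<x_0$ or $1-x_0<x<1$, then each cusp contributes exactly $\delta$. The required inequality is then the one for the deformation of $(d;d+1)$ into $\delta_0$ nodes, which holds by \cite{Va}.
\end{itemize}
\end{example}

\subsection{Sharpness and limitations}

\begin{example}
The genus term in Theorem~\ref{thm:main} cannot be lowered. For $g\ge0$ and $r\ge2$ consider
\[y^2=\prod_{j=1}^{2g+1}(x-js)^{2r-1}.\]
The general fiber has genus $g$ and has $2g+1$ cusps $(2;2r-1)$. For these cusps and for the central one, $\lambda(i)=i$ when $i<r$. If all sets are $\{0,\dots,r-1\}$, both sides of the inequality equal $(2g+1)\binom r2$.
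\end{example}

\begin{example}
Some hypothesis on $S_1,\dots,S_n$ is needed in Theorem~\ref{thm:converse}. The cusps $(3;4)$ and $(2;7)$ have $\lambda_0=(0,2,2,3,3,\dots)$ and $\lambda_1=(0,1,2,3,3,\dots)$. For $n=1$ a Horn tuple has $I_0=I_1$, so all the inequalities hold. But these two cusps have the same Milnor number, so by \cite{LR} no deformation of plane curves takes the first to the second.
\end{example}

\begin{remark}
Borodzik and Livingston derive \eqref{eq:BL} from the existence of a smoothly immersed annulus with $\delta_0-\sum_{j\ge1}\delta_j$ double points, all positive. The annulus joins the connected sum of the links of $z_1,\dots,z_n$ to the link of $z_0$. We do not know whether such an annulus forces the inequalities of rank $r\ge2$, even the one for multiplicities. Our argument relies on the positivity of the zeros of a Wronskian, for which we have no smooth substitute.
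\end{remark}

\end{document}
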